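\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\partial}
\newcommand{\Ai}{\mathrm{Ai}}
\renewcommand{\Re}{\mathrm{Re}\,}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of the semi-classical bounds for Schr\"odinger operators\\
with a purely imaginary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Almog and Henry on the left margin of the spectrum of
$\CA_h=-h^2\Delta+iV$, with Dirichlet conditions in a smooth bounded domain of $\R^n$, when $V$ has no
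critical point. It yields the Airy constant and the uniform resolvent estimate in every dimension.
Using the Feynman--Kac formula, we compare $e^{-t\CA_h}$ with model semigroups at one single time.
The comparison amounts to one Cauchy--Schwarz inequality, and needs neither boundary coordinates nor an
approximate resolvent. We also recover Henry's exact limits in dimension $1$ and for Morse potentials.
\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a bounded domain of $\R^n$, $n\geq1$, with smooth boundary and outward unit normal
$\vec n$, and $V\in\mathcal C^\infty(\bar\Omega;\R)$. For $h>0$, the operator
\[
\CA_h=-h^2\Delta+iV,\qquad \mathcal D(\CA_h)=H^1_0(\Omega)\cap H^2(\Omega),
\]
is maximal accretive and has discrete spectrum. It arises in superconductivity \cite{Alm}, in nuclear
magnetic resonance \cite{SHD,Gre} and in the study of shear flows \cite{CZG}. In each case one wants to know
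how far the spectrum lies from the imaginary axis as $h\to0$, and to control the resolvent to the left of it.

Our purpose is to simplify the proof of the following statement, the main theorem of R.~Henry's paper
\cite{Hen}. Its spectral part goes back to Y.~Almog \cite{Alm}. We write $0>\mu_1>\mu_2>\cdots$ for the zeros
of the Airy function $\Ai$, which are all real.

\begin{theorem}\label{thm1}
Suppose that $\nabla V$ vanishes nowhere in $\bar\Omega$. Let $\pa\Omega_\perp$ be the set of boundary points
at which $\nabla V$ is parallel to $\vec n$, and put
\[
J_m=\min_{\pa\Omega_\perp}|\nabla V|,\qquad \Lambda=\frac{|\mu_1|}{2}J_m^{2/3}.
\]
Then $\liminf_{h\to0}h^{-2/3}\inf\Re\sigma(\CA_h)\geq\Lambda$. More precisely, given $\varepsilon>0$, there
are $h_\varepsilon,C_\varepsilon>0$ such that
\begin{equation}\label{res1}
\|(\CA_h-z)^{-1}\|\leq C_\varepsilon h^{-2/3}
\qquad\text{for }0<h<h_\varepsilon,\quad \Re z\leq(\Lambda-\varepsilon)h^{2/3}.
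\end{equation}
\end{theorem}

The statement in \cite{Hen} has a second part, for $\pa\Omega_\perp=\emptyset$. That case never occurs,
because a maximum point of $V$ on $\bar\Omega$ belongs to $\pa\Omega_\perp$.

The method also gives the two other theorems of \cite{Hen}.

\begin{theorem}\label{thm2}
Suppose that $\Omega=(x_-,x_+)\subset\R$ and that $V'$ vanishes nowhere in $[x_-,x_+]$, so that
$J_m=\min|V'(x_\pm)|$. Then $\lim_{h\to0}h^{-2/3}\inf\Re\sigma(\CA_h)=\Lambda$.
\end{theorem}

In \cite{Hen} these hypotheses are written on the open interval, but the proof there rests on
Theorem~\ref{thm1} and uses them up to the endpoints.

\begin{theorem}\label{thm3}
Suppose that $V$ is a Morse function on $\bar\Omega$ whose critical set $\mathcal C$ is non-empty and contained
in $\Omega$. For $\xi\in\mathcal C$ let $\kappa_\xi=\sum_j|\lambda_j|^{1/2}$, where $\lambda_1,\dots,\lambda_n$ are
the eigenvalues of $\mathrm{Hess}\,V(\xi)$, and let $\kappa=\min_\xi\kappa_\xi$. Then
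$\lim_{h\to0}h^{-1}\inf\Re\sigma(\CA_h)=\kappa/2$. Given $\varepsilon>0$, there are
$h_\varepsilon,C_\varepsilon>0$ such that
\begin{equation}\label{res3}
\|(\CA_h-z)^{-1}\|\leq C_\varepsilon h^{-1}
\qquad\text{for }0<h<h_\varepsilon,\quad \Re z\leq(\kappa/2-\varepsilon)h.
\end{equation}
\end{theorem}

Henry assumes in addition that no minimizing critical point shares its level with another critical point.
That this can be dropped is already known from Arnaiz, Bony and Michel \cite{ABM}, who also treat degenerate
critical points.

In \cite{Hen} the next estimates are deduced from \eqref{res1} and \eqref{res3} by a quantitative
Gearhart--Pr\"uss theorem. We go in the opposite direction, which only requires a Laplace transform.

\begin{theorem}\label{thm4}
Let $(\gamma,\omega_0)=(2/3,\Lambda)$ in the setting of Theorem~\ref{thm1}, and $(\gamma,\omega_0)=(1,\kappa/2)$
in that of Theorem~\ref{thm3}. For each $\omega\in(0,\omega_0)$ there are $h_\omega,C_\omega>0$ such that
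\begin{equation}\label{sg}
\|e^{-t\CA_h}\|\leq C_\omega\exp(-\omega h^\gamma t)\qquad\text{for }0<h<h_\omega,\quad t\geq0.
\end{equation}
\end{theorem}

Since $\|e^{-t\CA_h}\|\geq\exp(-t\inf\Re\sigma(\CA_h))$, both $\gamma$ and $\omega_0$ are optimal in the settings
of Theorems~\ref{thm2} and~\ref{thm3}.

\medskip
The proofs of \eqref{res1} that we know of \cite{Hen,AGH,AH} glue the resolvents of model operators into an
approximate resolvent. In \cite{Hen} this takes boundary coordinates, a description of the domain of the
half-space model, second order and commutator estimates, and the Cotlar--Stein lemma. It also takes resolvent
bounds for the models that are uniform in $\mathrm{Im}\,z$. The energy method of \cite{CZG} gives the right power
of $h$, but not the constant $\Lambda$. The converse inequality for $n\geq2$ is proved in \cite{AlHe,AGH} under
non-degeneracy assumptions, and is not discussed here.

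We keep the models of \cite{Alm,Hen}, and Henry's factorization of the half-space semigroup as a tensor
product, but use none of the tools just listed. The semigroups of $\CA_h$ and of its models are averages over the
same Brownian paths, with weights of modulus at most $1$. Freezing the boundary and the gradient of $V$ in a small
cube changes the weight only slightly in mean square, and this controls the operator norm. Since no cutoff
is differentiated, we can localize with indicator functions. This costs a factor $3^{n/2}$, which is absorbed by
working at time $Th^{-2/3}$ with $T$ large.

The description of $e^{-t\CA_h}$ by random phases is classical in magnetic resonance, see \cite{Gre}. Stochastic
representations have been used for shear flows in \cite{CZD,Vil,GLM}, to find the order of the decay rate. In
particular, Villringer \cite{Vil} also obtains an $L^2$ bound at one time from the Cauchy--Schwarz inequality and
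then iterates it. What we add is the comparison with the models in Proposition~\ref{comp}, which retains the
exact constant.

\medskip
The models are estimated in Section~\ref{sMod} and compared with $\CA_h$ in Section~\ref{sComp}. The proof of
Theorem~\ref{thm1} ends in Section~\ref{sLow1}. Section~\ref{sLow3} contains the lower bound for Morse
potentials, and Sections~\ref{sUp2} and~\ref{sUp3} the upper bounds in Theorems~\ref{thm2} and~\ref{thm3}.

\section{Model semigroups}\label{sMod}

\subsection{The Feynman--Kac formula}

Let $B$ be the Brownian motion in $\R^n$ with $B_0=0$ and generator $\Delta$, so that $B_t$ has density
$p_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. Given an open set $U$ and a continuous real function $W$ on $U$, we write
$X_s=x+hB_s$ and define
\begin{equation}\label{FK}
S^h_t(U,W)f(x)=\E\big[M(x)f(X_t)\big],\qquad
M(x)=\one_{\{X_s\in U\text{ for all }s\in[0,t]\}}\exp\Big(-i\int_0^tW(X_s)\,ds\Big).
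\end{equation}
We call $M$ the \emph{weight}, and omit the superscript when $h=1$. Operators on $L^2(U)$ are extended by zero
to $L^2(\R^n)$. We use the following standard facts; see \cite{CZ} for killed Brownian motion and
Feynman--Kac semigroups.
\begin{itemize}
\item[(a)] $S^h_t(U,W)$ is a strongly continuous contraction semigroup on $L^2(U)$. Its kernel is symmetric in
$(x,y)$, by time reversal, and has modulus at most $p_{h^2t}(x-y)$.
\item[(b)] $e^{-t\CA_h}=S^h_t(\Omega,V)$. This is the Feynman--Kac formula for the Dirichlet realization of
$-h^2\Delta+\zeta V$ at $\zeta=i$. It follows from the case of real $\zeta$, both sides being entire in $\zeta$.
\item[(c)] If $U$ is $\R^n$ or $\R_+$, $W$ is a polynomial, and $\varphi$ is a Schwartz function on $\bar U$
vanishing on $\pa U$, then $\pa_tS_t(U,W)\varphi=S_t(U,W)(\Delta-iW)\varphi$, by It\^o's formula.
\item[(d)] By Brownian scaling, the substitution $x=a+\delta y$ makes $e^{itW(a)}S^h_t(U,W)$ unitarily
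equivalent to
\[
S_{th^2/\delta^2}\Big(\frac{U-a}{\delta},\ \frac{\delta^2}{h^2}\big(W(a+\delta\,\cdot)-W(a)\big)\Big).
\]
\end{itemize}
Semigroups will be compared through the following observation.

\begin{lemma}\label{CS}
Let $N(x)$ be a random variable depending measurably on $x\in\R^n$, with $\E|N(x)|^2\leq\eta^2$ for all $x$.
Then the operator $f\mapsto\E[N(x)f(x+hB_t)]$ has norm at most $\eta$ on $L^2(\R^n)$.
\end{lemma}

\begin{proof}
We have $|\E[N(x)f(x+hB_t)]|^2\leq\eta^2\,\E|f(x+hB_t)|^2$, and the integral of the right-hand side over $x$ is
$\eta^2\|f\|^2$.
\end{proof}

\subsection{Linear potential in the whole space and on the half-line}

The next two bounds are known, see \cite[Section~2]{Hen} and \cite[Section~3.1]{HS}. We prove them directly, so
that no resolvent estimate is used.

\begin{lemma}\label{whole}
For $J\in\R^n$ and $t>0$, $\|S_t(\R^n,J\cdot x)\|\leq e^{-|J|^2t^3/12}$.
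\end{lemma}

\begin{proof}
Write $\int_0^tB_s\,ds=\frac t2B_t+Z$, with $Z=\int_0^t(\frac t2-s)\,dB_s$. The pair $(Z,B_t)$ is Gaussian and
uncorrelated, hence independent, and $Z$ has covariance $\frac{t^3}{6}I$. Therefore
\[
S_t(\R^n,J\cdot x)f(x)=e^{-|J|^2t^3/12}\;\E\big[e^{-itJ\cdot(x+B_t/2)}f(x+B_t)\big],
\]
and Lemma~\ref{CS} applies.
\end{proof}

\begin{lemma}\label{half}
Let $G_t=S_t(\R_+,x)$. For $0<\beta<|\mu_1|/2$ there is $C_\beta\geq1$ such that
$\|G_t\|\leq C_\beta e^{-\beta t}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
We use the essential spectral radius, as in \cite[Section~IV.2]{EN}. Only paths that hit $0$ contribute to
$G_t-\one_{\R_+}S_t(\R,x)\one_{\R_+}$. By the reflection principle, the kernel of this difference has modulus at
most $p_t(x+y)$, and
\begin{equation}\label{HSnorm}
\int_0^\infty\!\!\int_0^\infty p_t(x+y)^2\,dx\,dy=\frac1{4\pi}.
\end{equation}
By Lemma~\ref{whole}, $G_1^k=G_k$ is thus within $e^{-k^3/12}$ of a compact operator. So $G_1$ has essential
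spectral radius $0$, and any $z\in\sigma(G_1)\setminus\{0\}$ is an eigenvalue of finite multiplicity. The
eigenspace is invariant under the semigroup, so it contains some $u\neq0$ with $G_tu=e^{-\lambda t}u$ for all $t$,
where $e^{-\lambda}=z$.

For $\varphi\in\mathcal C_0^\infty(\R_+)$, (a) gives $\int u\,G_t\varphi=e^{-\lambda t}\int u\varphi$.
Differentiating at $t=0$ by (c), we find $-u''+ixu=\lambda u$. Also $u(0)=0$, since
$|zu(x)|\leq\int_0^\infty(p_1(x-y)-p_1(x+y))|u(y)|\,dy$. The $L^2$ solutions of this equation are the multiples of
\begin{equation}\label{airy}
\Ai\big(e^{i\pi/6}x-e^{-i\pi/3}\lambda\big).
\end{equation}
Hence $\lambda=e^{i\pi/3}|\mu_k|$ for some $k$, and $|z|\leq e^{-|\mu_1|/2}$. The spectral radius formula for
$G_1$, together with $\|G_t\|\leq1$, gives the claim.
\end{proof}

\subsection{The model attached to a point}

For $a\in\bar\Omega$ we set
\[
V_a(x)=V(a)+\nabla V(a)\cdot(x-a),\qquad
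\Omega_a=\begin{cases}\R^n&\text{if }a\in\Omega,\\
\{x:(x-a)\cdot\vec n(a)<0\}&\text{if }a\in\pa\Omega,\end{cases}
\]
and $m(a,T)=\|S_T(\Omega_a,V_a)\|$. By (d) with $\delta=h^{2/3}$, we have
$\|S^h_t(\Omega_a,V_a)\|=m(a,h^{2/3}t)$. By Lemma~\ref{whole},
\begin{equation}\label{mint}
m(a,T)\leq\exp\big(-|\nabla V(a)|^2T^3/12\big),\qquad a\in\Omega.
\end{equation}
At a boundary point, split $\nabla V$ into its tangential part $\nabla'V$ and its normal part $\pa_{\vec n}V$.
The tangential and normal components of $B$ are independent, so $S_T(\Omega_a,V_a)$ is the tensor product of a
semigroup on $\R^{n-1}$ and one on the half-line. Up to scaling and complex conjugation the latter is
$G_{|\pa_{\vec n}V(a)|^{2/3}T}$, unless $\pa_{\vec n}V(a)=0$, in which case we only use that it is a contraction.
Hence, for $0<\beta<|\mu_1|/2$,
\begin{equation}\label{mbd}
m(a,T)\leq C_\beta\exp\big(-\beta|\pa_{\vec n}V(a)|^{2/3}T-|\nabla'V(a)|^2T^3/12\big),\qquad a\in\pa\Omega.
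\end{equation}

\section{Comparison with the models}\label{sComp}

Nothing is assumed here about the critical points of $V$. For Theorem~\ref{thm1} only the case $\Sigma=\Omega$
is needed.

\begin{proposition}\label{comp}
There is $C_0\geq1$, depending only on $\Omega$ and $V$, such that for all $h\in(0,1]$, $t>0$ and every
non-empty measurable set $\Sigma\subset\Omega$,
\[
\|\one_\Sigma\, e^{-t\CA_h}\|\leq
3^{n/2}\sup_{a\in\bar\Omega,\ d(a,\Sigma)\leq C_0\sqrt h}m(a,h^{2/3}t)
+C_0\big((ht)^{1/2}+t^{-1/4}\big).
\]
\end{proposition}

\begin{proof}
The left-hand side is at most $1$, so we may assume $ht\leq1$. Partition $\R^n$ into a grid of cubes $Q$ of side
$\sqrt h$, and keep those which meet $\Sigma$. Let $Q^*$ be the concentric closed cube of side $3\sqrt h$. If
$Q^*$ meets $\pa\Omega$, choose $a=a_Q$ in $Q^*\cap\pa\Omega$. Otherwise $Q^*\subset\Omega$, and we choose any
$a=a_Q$ in $Q$. In both cases $d(a,\Sigma)\leq3\sqrt{nh}$. Define
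\[
Lf=\sum_Q\one_Q\,S^h_t(\Omega_{a_Q},V_{a_Q})(\one_{Q^*}f).
\]
The cubes $Q$ are disjoint and $\sum_Q\one_{Q^*}\leq3^n$ almost everywhere, so
$\|L\|\leq3^{n/2}\max_Q m(a_Q,h^{2/3}t)$.

For $x\in Q$, let $M(x)$ and $M_a(x)$ be the weights \eqref{FK} of $(\Omega,V)$ and $(\Omega_a,V_a)$. Then
\[
(e^{-t\CA_h}-L)f(x)=\E[N(x)f(X_t)],\qquad N(x)=M(x)-M_a(x)\one_{Q^*}(X_t).
\]
By Lemma~\ref{CS}, it is enough to show that, uniformly in $Q$ and $x\in Q$,
\begin{equation}\label{meansq}
\E|N(x)|^2\leq C\big(ht+t^{-1/2}\big).
\end{equation}
As $|N|\leq2$, we may discard events of probability $\mathcal O(ht+t^{-1/2})$. We discard two.

The first is that the path $(X_s)_{s\leq t}$ leaves $Q^*$. This forces $\max_{s\leq t}|hB_s|\geq\sqrt h$, which
by Doob's inequality has probability at most $h\,\E|B_t|^2=2nht$.

The second only concerns $a\in\pa\Omega$. Let $\ell(y)=(y-a)\cdot\vec n(a)$. Since $\Omega$ has interior and
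exterior tangent balls of a fixed radius, there is $K=K(\Omega)$ such that a point $y\in Q^*$ lies in $\Omega$ if
$\ell(y)<-Kh$, and outside $\Omega$ if $\ell(y)>Kh$. Put $Y=\max_{s\leq t}\ell(X_s)$, and discard the event
$|Y|\leq Kh$. By the reflection principle, $Y-\ell(x)$ has the law of $h|B_t\cdot\vec n(a)|$, whose density is at
most $1/(h\sqrt{\pi t})$. This event therefore has probability at most $2K/\sqrt{\pi t}$.

On the remaining paths, the indicators in $M(x)$ and $M_a(x)$ agree. Indeed both are $1$ if $a\in\Omega$ or
$Y<-Kh$, and both are $0$ if $Y>Kh$. Moreover $|V-V_a|\leq Ch$ in $Q^*\cap\Omega$ by Taylor's formula, so the
phases differ by at most $Cht$. Thus $|N(x)|\leq Cht$ on these paths, and \eqref{meansq} follows.
\end{proof}

\section{Lower bound in the absence of critical points}\label{sLow1}

We prove Theorem~\ref{thm1} and the first case of Theorem~\ref{thm4}. Let $0<\omega<\omega'<\Lambda$, and choose
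$\beta<|\mu_1|/2$ with $\beta J_m^{2/3}>\omega'$. The compact set
$\{a\in\pa\Omega:\beta|\pa_{\vec n}V(a)|^{2/3}\leq\omega'\}$ does not meet $\pa\Omega_\perp$. So there is $c>0$
such that $|\nabla'V|\geq c$ on this set, and $|\nabla V|\geq c$ in $\Omega$. By \eqref{mint} and \eqref{mbd},
\[
\sup_{a\in\bar\Omega}m(a,T)\leq C_\beta\max\big(e^{-\omega'T},e^{-c^2T^3/12}\big).
\]
Fix $T$ so large that the right-hand side is at most $\frac12\,3^{-n/2}e^{-\omega T}$. At time $t=Th^{-2/3}$, the
last term in Proposition~\ref{comp} is $\mathcal O(h^{1/6})$. Hence, for all small $h$ and with $\gamma=2/3$,
\begin{equation}\label{onetime}
\|e^{-Th^{-\gamma}\CA_h}\|\leq e^{-\omega T}.
\end{equation}
Since $e^{-t\CA_h}$ is a contraction semigroup, iterating \eqref{onetime} gives \eqref{sg} with
$C_\omega=e^{\omega T}$. For $\Re z<\omega h^\gamma$, the integral $\int_0^\infty e^{tz}e^{-t\CA_h}\,dt$ then
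converges and inverts $\CA_h-z$, so that
\begin{equation}\label{laplace}
z\notin\sigma(\CA_h),\qquad\|(\CA_h-z)^{-1}\|\leq\frac{e^{\omega T}}{\omega h^\gamma-\Re z}.
\end{equation}
Taking $\omega\geq\Lambda-\varepsilon/2$, we obtain \eqref{res1} with $C_\varepsilon=2e^{\omega T}/\varepsilon$.
Theorem~\ref{thm1} is proved.\qed

\section{Lower bound in the Morse case}\label{sLow3}

We now assume the hypotheses of Theorem~\ref{thm3}. One more model is needed: for $\xi\in\mathcal C$, let
$q_\xi(y)=\frac12\,y\cdot\mathrm{Hess}\,V(\xi)\,y$.

\begin{lemma}\label{quad}
There is $C>0$ such that $\|S_T(\R^n,q_\xi)\|\leq Ce^{-\kappa_\xi T/2}$ for all $T\geq0$. Moreover
$S_1(\R^n,q_\xi)$ has an eigenvalue of modulus $e^{-\kappa_\xi/2}$.
\end{lemma}

\begin{proof}
After a rotation the semigroup is a tensor product, so we may take $n=1$ and $q_\xi(y)=\lambda y^2/2$. Write
$i\lambda/2=\alpha^2$ with $\arg\alpha=\pm\pi/4$, so that $\Re\alpha=|\lambda|^{1/2}/2$. The kernel is given by
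Mehler's formula
\[
\Big(\frac{\alpha}{2\pi\sinh2\alpha T}\Big)^{1/2}
\exp\Big(-\frac\alpha4\tanh(\alpha T)\,(x+y)^2-\frac\alpha4\coth(\alpha T)\,(x-y)^2\Big).
\]
This is classical for $\alpha>0$. It extends to our $\alpha$ because the Feynman--Kac kernel of the potential
$\alpha^2y^2$ is holomorphic in $|\arg\alpha|<\pi/4$ and continuous up to the boundary. As $T\to\infty$, both
$\tanh\alpha T$ and $\coth\alpha T$ tend to $1$, so the Hilbert--Schmidt norm is $\mathcal O(e^{-T\Re\alpha})$.
Bounded $T$ are covered by (a). Finally, by (c), $e^{-\alpha y^2/2}$ is an eigenfunction with eigenvalue
$e^{-\alpha T}$.
\end{proof}

Fix $T>0$, and for $R\geq\max(2C_0,T^{-3})$ let $\Sigma_R=\{x\in\Omega:d(x,\mathcal C)\geq R\sqrt h\}$. We
estimate $e^{-T\CA_h/h}$ on $\Sigma_R$, and then on its complement.

By \eqref{mint} and \eqref{mbd}, there are $C,c>0$ such that $m(a,s)\leq C\exp(-c|\nabla V(a)|^{2/3}s)$ for all
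$a\in\bar\Omega$ and $s>0$. Since $V$ is a Morse function, $|\nabla V(a)|\geq c'R\sqrt h$ when
$d(a,\Sigma_R)\leq C_0\sqrt h$, with $c'>0$ independent of $R$ and $h$. Apply Proposition~\ref{comp} at the
earlier time $t=R^{-1/3}/h\leq T/h$. As the semigroup is contractive, we get, with new constants $C,c>0$,
\begin{equation}\label{far}
\limsup_{h\to0}\|\one_{\Sigma_R}e^{-T\CA_h/h}\|\leq\limsup_{h\to0}\|\one_{\Sigma_R}e^{-t\CA_h}\|
\leq Ce^{-cR^{1/3}}+C_0R^{-1/6}.
\end{equation}

Now let $\xi\in\mathcal C$. By (d) with $\delta=\sqrt h$, the operator $e^{-T\CA_h/h}$ is unitarily equivalent,
up to a factor of modulus $1$, to
\begin{equation}\label{zoom}
S_T(U_h,W_h),\qquad U_h=\frac{\Omega-\xi}{\sqrt h},\quad W_h(y)=\frac{V(\xi+\sqrt h\,y)-V(\xi)}{h}.
\end{equation}
As $h\to0$, $U_h$ eventually contains any compact set, and $W_h\to q_\xi$ locally uniformly. For each Brownian
path, the weight of $(U_h,W_h)$ therefore tends to that of $(\R^n,q_\xi)$, uniformly for starting points in
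$\{|y|<R\}$. By dominated convergence and Lemma~\ref{CS},
\[
\big\|\one_{\{|y|<R\}}\big(S_T(U_h,W_h)-S_T(\R^n,q_\xi)\big)\big\|\longrightarrow0.
\]
We sum over $\xi$, add \eqref{far}, and let $R\to\infty$. With Lemma~\ref{quad}, this gives
\[
\limsup_{h\to0}\|e^{-T\CA_h/h}\|\leq\sum_{\xi\in\mathcal C}\|S_T(\R^n,q_\xi)\|\leq Ce^{-\kappa T/2},
\]
where $C$ does not depend on $T$. Given $\omega\in(0,\kappa/2)$, we can thus fix $T$ so that \eqref{onetime}
holds with $\gamma=1$ for all small $h$. As in Section~\ref{sLow1}, we deduce \eqref{sg} and \eqref{laplace}.
This completes the proof of Theorem~\ref{thm4}, and gives \eqref{res3} and
$\liminf_{h\to0}h^{-1}\inf\Re\sigma(\CA_h)\geq\kappa/2$.

\section{Upper bound in dimension $1$}\label{sUp2}

Let $r(\cdot)$ denote the spectral radius. For $t>0$ the operator $e^{-t\CA_h}$ is compact. As in the proof of
Lemma~\ref{half}, its non-zero eigenvalues are the numbers $e^{-t\lambda}$ with $\lambda\in\sigma(\CA_h)$, so
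\begin{equation}\label{radius}
r(e^{-t\CA_h})=\exp\big(-t\inf\Re\sigma(\CA_h)\big).
\end{equation}
A quasimode does not in general bound the spectral radius from below, but it does in the following situation.
The proof uses the classical Weinstein--Aronszajn determinant \cite[Section~IV.6]{Kato}, in the spirit of the
passage from quasimodes to resonances \cite{TZ}.

\begin{lemma}\label{quasi}
Let $P_h=K_h+N_h$ be operators on a Hilbert space $\mathcal H$, with $K_h$ bounded in Hilbert--Schmidt norm and
$\|N_h\|\leq\theta$. If $(P_h-z)u\to0$ as $h\to0$ for some $u\neq0$ and $|z|>\theta$, then
$\liminf_{h\to0}r(P_h)\geq|z|$.
\end{lemma}

\begin{proof}
The $k$-th singular value of $K_h$ is $\mathcal O(k^{-1/2})$, uniformly in $h$. After moving the small singular
values into $N_h$ and increasing $\theta$ slightly, we may assume that $K_h=E_hF_h$, where
$F_h:\mathcal H\to\C^k$ and $E_h:\C^k\to\mathcal H$ are uniformly bounded and $k$ is fixed.

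Suppose that $r(P_h)\leq\rho$ along a sequence $h\to0$, with $\theta<\rho<|z|$. For $|w|>\rho$ put
\[
R_h(w)=(w-N_h)^{-1},\qquad D_h(w)=I_k-F_hR_h(w)E_h.
\]
The functions $\det D_h$ are holomorphic and uniformly bounded on $\{|w|>\rho\}\cup\{\infty\}$, and equal $1$ at
$\infty$. They have no zero there, since a non-zero $v\in\ker D_h(w)$ would give an eigenvector $R_h(w)E_hv$ of
$P_h$ with eigenvalue $w$. By the theorems of Montel and Hurwitz, $|\det D_h(z)|$ is bounded away from $0$. So
$D_h(z)^{-1}$ is uniformly bounded, and hence so is
\[
(z-P_h)^{-1}=R_h(z)+R_h(z)E_hD_h(z)^{-1}F_hR_h(z).
\]
This contradicts $(P_h-z)u\to0$.
\end{proof}

We now prove Theorem~\ref{thm2}. After a reflection and a complex conjugation if necessary, $V'(x_-)=J_m$. Let
$t=Th^{-2/3}$, with $T$ to be chosen. By (d) with $a=x_-$ and $\delta=h^{2/3}$, the operator $e^{-t\CA_h}$ is
unitarily equivalent, up to a factor of modulus $1$, to $P_h=S_T((0,l_h),W_h)$, where $l_h\to\infty$ and
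$W_h(y)\to J_my$ locally uniformly. By dominated convergence, $P_h\to S_T(\R_+,J_my)$ strongly. By (c) and
\eqref{airy}, the limit has an eigenfunction $u$ with eigenvalue
\[
z=\exp\big(-Te^{i\pi/3}|\mu_1|J_m^{2/3}\big),\qquad |z|=e^{-\Lambda T}.
\]

To decompose $P_h$, extend $V$ smoothly to the closure of a bounded open interval
$\tilde\Omega\supset\bar\Omega$, keeping $|V'|\geq c>0$. Let $\tilde\CA_h$ be the corresponding operator.
Proposition~\ref{comp} for $\tilde\Omega$, with $\Sigma=\Omega$, involves only interior points when $h$ is small.
So
\[
\|\one_\Omega e^{-t\tilde\CA_h}\one_\Omega\|\leq\sqrt3\,e^{-c^2T^3/12}+\mathcal O(h^{1/6})\leq|z|/2
\]
if $T$ is fixed large enough and $h$ is small. Only paths that hit $x_-$ or $x_+$ contribute to
$e^{-t\CA_h}-\one_\Omega e^{-t\tilde\CA_h}\one_\Omega$. The kernel of this difference is therefore bounded by
$\sum_\pm p_{h^2t}(x+y-2x_\pm)$, and its Hilbert--Schmidt norm is at most $\pi^{-1/2}$ by \eqref{HSnorm}.

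Lemma~\ref{quasi} gives $\liminf r(P_h)\geq e^{-\Lambda T}$. By \eqref{radius}, this means
$\limsup h^{-2/3}\inf\Re\sigma(\CA_h)\leq\Lambda$. The opposite bound is Theorem~\ref{thm1}.\qed

\section{Upper bound in the Morse case}\label{sUp3}

Choose $\xi\in\mathcal C$ with $\kappa_\xi=\kappa$, and let $P_h$ be the operator \eqref{zoom} with $T=1$. By
dominated convergence, $P_h\to S_1(\R^n,q_\xi)$ strongly. Lemma~\ref{quad} then provides $u\neq0$ and $z$ with
$|z|=e^{-\kappa/2}$ and $(P_h-z)u\to0$. Write
\[
e^{-\CA_h/h}=\one_{\Omega\setminus\Sigma_R}e^{-\CA_h/h}+\one_{\Sigma_R}e^{-\CA_h/h}.
\]
By \eqref{far}, we can fix $R$ so that the second term has norm at most $|z|/2$ for small $h$. By (a), the square
of the Hilbert--Schmidt norm of the first term is at most
\[
|\Omega\setminus\Sigma_R|\;\|p_h\|_{L^2}^2\leq C(R\sqrt h)^n\,h^{-n/2}=CR^n.
\]
Lemma~\ref{quasi} and \eqref{radius} yield $\limsup h^{-1}\inf\Re\sigma(\CA_h)\leq\kappa/2$. Together with
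Section~\ref{sLow3}, this proves Theorem~\ref{thm3}.\qed

\end{document}
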